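\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\St}{\mathsf S}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ex}{ex}

\title{\bf Graphs of non-negative Ollivier--Ricci curvature up to a logarithmic error have polynomial growth}
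\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected graph with degrees at most $D$ on which $n$ steps of lazy random walk increase Wasserstein distances by at most an additive error $\delta_n$. Non-negative Ollivier--Ricci curvature is the case $\delta_n\equiv0$. We prove that $G$ has polynomial growth whenever $\delta_n\leq(2+o(1))\log_{D-1}n$, and that every larger constant allows exponential growth. When the error is bounded by $\delta$, we bound the growth exponent by $O(D^{2+O(\delta)})$ and show that exponential dependence on $\delta$ is necessary. No symmetry is assumed. This extends the polynomial growth theorem of Brena, Hutchcroft, and M\"unch, and its recent non-transitive versions, to the optimal range of logarithmic errors.
\end{abstract}

\section{Introduction}

We study how stable the geometric consequences of \emph{non-negative Ollivier--Ricci curvature} \cite{O09} are. This condition asks that the random walk never increase transport distances, and it is now known to force polynomial volume growth on graphs of bounded degree. Our aim is to find how large an additive error this implication tolerates.

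We start with the definitions. Throughout, $G=(V,E)$ is a connected graph with at least two vertices and degrees at most $D$, where $D\geq3$. Loops and multiple edges are allowed. Let $d$ be the graph distance, let $Q$ be the transition matrix of simple random walk, and let $P=(I+Q)/2$ be that of the \textbf{lazy random walk}. We write $P^n_x=P^n(x,\cdot)$. The \textbf{Wasserstein distance} $W(\mu,\nu)$ is the least value of $\E\,d(X,Y)$ over couplings of $\mu$ and $\nu$. We define the \textbf{curvature defect} of $G$ by
\[
\delta_n=\max_{0\leq m\leq n}\ \sup_{x,y\in V}\bigl[W(P^m_x,P^m_y)-d(x,y)\bigr]\in[0,2n].
\]
The graph has non-negative Ollivier--Ricci curvature exactly when $\delta_1=0$, and then $\delta_n=0$ for all $n$. In general, the large-scale curvature $\kappa_n(x,y)=1-W(P^n_x,P^n_y)/d(x,y)$ studied by Brena and Bru\`e \cite{BB} is at least $-\delta_n/d(x,y)$. They showed that the defect is bounded on every Cayley graph of a virtually abelian group. This includes the hexagonal lattice, all of whose edges are negatively curved.

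Ollivier \cite[Problem L]{O10} asked for a Bishop--Gromov theorem for his curvature. Salez \cite{Salez} showed that non-negatively curved graphs of bounded degree cannot be expanders, and Zhou \cite{Zhou} proved a pointwise subexponential volume bound. Brena, Hutchcroft, and M\"unch \cite[Theorem 1.1]{BHM} proved that \emph{transitive} graphs of non-negative curvature satisfy $\#B(x,r)\leq r^{C_0D^3}$ for $r\geq 2$. Transitivity was then removed by Bai, Cheng, and Hua \cite{BCH} and by Ding, Liu, and Zhou \cite{DLZ}, who also report an announcement by the authors of \cite{BHM}. For simple graphs, Zhao \cite{Zhao} obtained the sharp exponent $\lfloor D/2\rfloor$. The proofs in \cite{BCH,DLZ,Zhao} count branchings of geodesics, each of which changes the Laplacian of a distance function by an amount of order at least $1/D$. An additive error of order one already hides this change.

Our main theorem allows an unbounded error.

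\begin{theorem}\label{thm:main}
Let $G$ be a connected graph with degrees at most $D$. If
\begin{equation}\label{eq:hyp}
\limsup_{n\to\infty}\frac{\delta_n}{\log_{D-1}n}\leq2,
\end{equation}
then $G$ has polynomial growth: there exists $C=C(G)<\infty$ such that $\#B(x,r)\leq r^C$ for all $x\in V$ and $r\geq2$.
\end{theorem}

For bounded errors the exponent is explicit.

\begin{theorem}\label{thm:bounded}
There is a universal constant $C_0$ with the following property. If $G$ is connected, has degrees at most $D$, and satisfies $\delta_n\leq\delta$ for all $n$, then
\[
\#B(x,r)\leq r^{C_0D^{2+C_0\delta}}\qquad\text{for all $x\in V$ and $r\geq2$.}
\]
\end{theorem}

The case $\delta=0$ contains \cite[Theorem 1.1]{BHM}, although the exponents of \cite{BCH,DLZ,Zhao} are better in that case. Neither the constant $2$ in Theorem~\ref{thm:main} nor the form of the dependence on $\delta$ in Theorem~\ref{thm:bounded} can be improved.

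\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item For every $D\geq3$ and $\eps>0$ there is a tree of exponential growth, with degrees at most $D$, such that $\limsup_n\delta_n/\log_{D-1}n\leq2+\eps$.
\item There is a universal $c>0$ such that, for every $D\geq5$ and for arbitrarily large $\delta$, some $D$-regular graph has $\sup_n\delta_n\leq\delta$ and polynomial growth of degree at least $D^{c\delta}$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Structural consequences.}
Combined with Gromov's theorem \cite{Gromov} and the results of \cite{BB}, Theorem~\ref{thm:main} gives a gap in the possible defects of Cayley graphs.

\begin{corollary}\label{cor:groups}
Let $G$ be a Cayley graph of degree $D\geq3$ of a group $\Gamma$. Either $\Gamma$ is virtually abelian and $\delta_n$ is bounded, or $\limsup_n\delta_n/\log_{D-1}n>2$.
\end{corollary}

The trees in Theorem~\ref{thm:sharp} are not transitive, and the gap for groups may be wider. We do not know whether $\delta_n=o(\sqrt n)$ forces a group to be virtually abelian.

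\begin{remark}[The role of the stationary measure]
The theorem of \cite{DLZ} applies to every nearest-neighbour walk whose transition probabilities along edges are bounded below. This generality is lost once errors are allowed. On the $3$-regular tree with a distinguished end, let the walk step to its parent with probability $2/5$, step to each child with probability $1/20$, and otherwise stay put. Give two such walks the same height increments, and let $h_n$ be the difference between the greatest height so far and the current height. The parent map is $1$-Lipschitz, so $d(X_n,Y_n)\leq d(X_0,Y_0)+2h_n$. Since $\E h_n$ is bounded, so is the defect. Our proof uses that the stationary measure is comparable to counting measure.
\end{remark}

\noindent\textbf{About the proof.}
An optimal coupling at time $n$ need not come from a Markovian coupling, and each restart of it can cost $\delta_n$. The usual supermartingale argument for the distance between two walks is therefore unavailable. We proceed in three steps.
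\begin{enumerate}
\item We \emph{steer} two walks towards each other by slightly changing the law of one or both of them. If steering beats the defect at one sufficiently good scale, then it works at diffusive cost at all larger scales. Steering both walks shows that $P^n_x$ is concentrated on a ball of radius $O(\sqrt n)$. Steering only one gives polynomial growth (Section~\ref{sec:steering}).
\item By duality, steering is possible if almost extremal Lipschitz functions fluctuate along the walk. Such a function has a slope within distance $O(1+\delta_n)$ of the walk's typical position. If the defect is bounded, the walk finds this slope by chance (Section~\ref{sec:bounded}).
\item A walk that avoids a set for time $t$ spends most of that time at distance at least about $\log_{D-1}t$ from it. If neither of two walks sees a fluctuation, each contributes this amount to the defect, which explains the constant $2$. Thus \eqref{eq:hyp} lets us steer both walks. We deduce subexponential growth, and use it to show that one walk can be steered alone (Section~\ref{sec:log}).
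\end{enumerate}
Several ingredients have antecedents. Coupling by change of measure was developed for diffusions by Arnaudon, Thalmaier, and Wang \cite{ATW}. The propagation of extremal gradients under exact non-negative curvature appears in \cite{JMR,HM}, and the martingale $P^{n-s}u(X_s)$ is used in \cite{BHM} to bound fluctuations from above. The total variation bound in Proposition~\ref{prop:regularity} extends the one known in the exact case, see \cite{Salez}. The function built in Proposition~\ref{prop:subexp} plays the part of the Laplacian separation principle in \cite{Munch} and \cite[Appendix A]{BHM}.

\medskip
\noindent\textbf{Notation.}
The symbols $\preceq$ and $\succeq$ hide universal positive constants, whereas $O(\cdot)$ and $o(\cdot)$ may depend on the graph but never on a choice of vertices. We use $\bP_x$ and $\bE_x$ for the lazy walk started at $x$. We put $\pi(U)=\sum_{x\in U}\deg(x)$ and $\Gr(r)=\sup_x\pi(B(x,r))$, so that $\Gr(r)\leq D^{r+2}$.

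\section{Background and preliminary estimates}

\subsection{Almost Lipschitz functions and the lazy walk}

The \textbf{excess} of $u:V\to\R$ is $\ex(u)=\sup_{x,y}[u(x)-u(y)-d(x,y)]\geq0$. Integrating against an optimal coupling gives
\begin{equation}\label{eq:excess}
\ex(P^mu)\leq\ex(u)+\delta_n\qquad\text{for }m\leq n.
\end{equation}
If $\ex(u)\leq A$, then taking $\phi(x)=\inf_y[u(y)+d(x,y)]$ gives a decomposition
\begin{equation}\label{eq:decomp}
u=\phi+\psi,\qquad\phi\text{ is $1$-Lipschitz},\qquad0\leq\psi\leq A.
\end{equation}

We record three facts about the walk. First, since $\pi$ is stationary,
\begin{equation}\label{eq:stationary}
\pi\bigl(\{x:P^n(x,U)\geq p\}\bigr)\leq\pi(U)/p\qquad\text{for }U\subseteq V\text{ and }p>0.
\end{equation}
Second, $P^n=\sum_k2^{-n}\binom nkQ^k$. By unimodality, the total variation distance between the binomial laws for $n$ and $n+1$ is $\frac12\max_k2^{-n}\binom nk$. Hence
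\begin{equation}\label{eq:time}
\|P^{n+1}_x-P^n_x\|_\TV\leq\frac1{2\sqrt n}\qquad\text{for }n\geq1.
\end{equation}
Third, the Varopoulos--Carne inequality \cite[Theorem 13.4]{LP} gives
\begin{equation}\label{eq:VC}
P^n(x,y)\leq2\sqrt D\,e^{-d(x,y)^2/2n}.
\end{equation}

\subsection{Fluctuations of martingales}

Let $(M_i)_{i=0}^N$ be a martingale for a filtration $(\mathcal F_i)$. Call step $i$ \textbf{$(a,p)$-active} if $\P(|M_i-M_{i-1}|\geq a\mid\mathcal F_{i-1})\geq p$.

\begin{lemma}\label{lem:martingale}
Suppose that the expected number of $(a,p)$-active steps is at least $N/4$, and that $Np$ exceeds a sufficiently large universal constant. Then $\E|M_N-M_0|\succeq a\sqrt{Np}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:martingale}]
Among the first $i$ steps, let $I_i$ count the active ones and let $J_i$ count those of size at least $a$. Since $I_N\leq N$, we have $\P(I_N\geq N/8)\geq1/7$. The process $2^{-J_i}e^{pI_i/2}$ is a supermartingale, so
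\[
\P(I_N\geq N/8,\ J_N\leq Np/16)\leq(2/e)^{Np/16}\leq1/14.
\]
Thus $S=(\sum_i(M_i-M_{i-1})^2)^{1/2}$ exceeds $a\sqrt{Np}/4$ with probability at least $1/14$. We conclude by Burkholder's inequality $\lambda\P(S>\lambda)\leq3\E|M_N-M_0|$, valid for every martingale and every $\lambda>0$ \cite[Theorem 3.1]{Burkholder}.
\end{proof}

\subsection{The distance between independent walks}

Define
\[
\TV_n=\sup_{x\sim y}\|P^n_x-P^n_y\|_\TV,\qquad L_n=\max_{0\leq m\leq n}\sup_{x\sim y}W(P^m_x,P^m_y),\qquad L=\sup_nL_n.
\]
The sequence $\TV_n$ is non-increasing, and $1\leq L_n\leq1+\delta_n$.

\begin{lemma}\label{lem:centre}
For every $x\in V$ and $n\geq1$ there is a vertex $z$ with $\bE_xd(z,X_n)\leq4L_n\sum_{s<n}\TV_s$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:centre}]
Let $F_s(y,y')$ be the expected distance at time $s$ between independent walks from $y$ and $y'$, and let $S_s=\sup_yF_s(y,y)$. Write $d_z=d(z,\cdot)$. If $d(y,y')\leq2$, then
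\begin{align*}
2F_s(y,y')-F_s(y,y)-F_s(y',y')
&=-\sum_z\bigl(P^s(y,z)-P^s(y',z)\bigr)\bigl(P^sd_z(y)-P^sd_z(y')\bigr)\\
&\leq4\TV_s\cdot2L_s.
\end{align*}
Conditioning on the first step of both walks gives $S_{s+1}\leq S_s+4L_s\TV_s$. Since $S_0=0$, the claimed bound holds on average over $z\sim P^n_x$.
\end{proof}

\section{Steering the random walk}\label{sec:steering}

In Sections~\ref{sec:steering}--\ref{sec:log} we assume that $\delta_n=O(\log n)$. For probability measures $\nu$ and $\mu$, put $\chi(\nu\mid\mu)=\|d\nu/d\mu-1\|_{L^2(\mu)}$, with value $\infty$ unless $\nu\ll\mu$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\nu(f)^2\leq\bigl(1+\chi(\nu\mid\mu)^2\bigr)\mu(f^2)\qquad\text{for }f\geq0,
\end{equation}
with equality when $f$ is the density.

An \textbf{$(n,\eps)$-pair} from $(x,y)$ is a pair of random vertices $(X,Y)$ whose laws $\mu,\nu$ satisfy $\chi(\mu\mid P^n_x)\leq\eps$ and $\chi(\nu\mid P^n_y)\leq\eps$. It is \textbf{one-sided} if $\mu=P^n_x$. For $g,A>0$, we say that $\St(n,\eps,g,A)$ holds if from every $(x,y)$ there is an $(n,\eps)$-pair with
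\begin{equation}\label{eq:steer}
\E\bigl[d(X,Y)-A\one(X=Y)\bigr]\leq d(x,y)-g.
\end{equation}
We write $\St_1(n,\eps,g,A)$ if the pairs can be chosen one-sided. The reward $A$ for meeting lets us ask for the same gain $g$ from nearby and distant starting points.

\subsection{From one scale to all scales}

\begin{lemma}\label{lem:operations}
Suppose that $\St(n,\eps,g,A)$ holds. Then so do
\begin{enumerate}
\item $\St\bigl(kn,(e^{k\eps^2}-1)^{1/2},kg,A+kg\bigr)$, for every integer $k\geq1$;
\item $\St(n,\theta\eps,\theta g-\delta_n,A)$, for every $\theta\in(0,1]$ with $\theta g>\delta_n$.
\end{enumerate}
The same implications hold for $\St_1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:operations}]
For the first claim, define a Markov chain $(X_i,Y_i)$ from $(x,y)$ as follows. Until the first time $\tau$ at which the coordinates agree, each transition is given by a pair satisfying \eqref{eq:steer}. Afterwards they move together according to $P^n$. Then
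\[
d(X_i,Y_i)-A\one(\tau\leq i)+g\min\{i,\tau\}
\]
is a supermartingale with initial value at most $d(x,y)$. Since $\min\{k,\tau\}\geq k-k\one(\tau\leq k)$, the pair $(X_k,Y_k)$ satisfies \eqref{eq:steer} with gain $kg$ and reward $A+kg$. For $f\geq0$, \eqref{eq:CS} gives
\[
\E[f(Y_{i+1})\mid X_i,Y_i]\leq(1+\eps^2)^{1/2}\bigl(P^n(f^2)(Y_i)\bigr)^{1/2}.
\]
Iterating yields $(\E f(Y_k))^2\leq e^{k\eps^2}P^{kn}(f^2)(y)$, and taking $f$ to be the density gives the bound on $\chi$. The same applies to $X_k$, whose law is exactly $P^{kn}_x$ in the one-sided case.

For the second claim, use the given pair with probability $\theta$ and an optimal coupling of $P^n_x$ and $P^n_y$ otherwise.
\end{proof}

Set
\[
g(n)=\frac1{100}+3\sum_{i\geq1}2^{-i}\delta_{16^in}.
\]
Then $\delta_n\leq g(n)/3$ and $g(n)=O(\log n)$. We call $n$ a \textbf{seed} if $\St(n,1/8,g(n),100g(n))$ holds, and a \textbf{one-sided seed} if this holds with $\St_1$.

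\begin{prop}\label{prop:scales}
Let $n_0$ be a seed, and let $j\geq0$ and $k\geq1$ be integers. From every $(x,y)$ there is a $(16^jkn_0,\eps)$-pair with
\[
1+\eps^2=\exp\Bigl(\frac{k}{64\cdot4^j}\Bigr)\qquad\text{and}\qquad\P(X\neq Y)\leq\frac{250}k\bigl(1+2^{-j}d(x,y)\bigr).
\]
If the seed is one-sided, the pair can be chosen one-sided.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:scales}]
Let $n_j=16^jn_0$ and $\eps_j=2^{-j}/8$. Starting from $g_0=g(n_0)$ and $A_0=100g_0$, define
\[
g_{j+1}=2e^{-8\eps_j^2}g_j-\delta_{n_{j+1}},\qquad A_{j+1}=A_j+16g_j.
\]
Since $\sum_j8\eps_j^2=1/6$, we have
\[
g_0\geq2^{-j}g_j\geq e^{-1/6}g_0-\sum_{i\geq1}2^{-i}\delta_{n_i}\geq g_0/2.
\]
In particular $g_j\geq2^j/200$ and $A_j\leq116\cdot2^jg_0\leq232g_j$.

The property $\St(n_j,\eps_j,g_j,A_j)$ holds for all $j$ by induction. Indeed, we apply the first part of Lemma~\ref{lem:operations} with $k=16$, note that $(e^{16\eps_j^2}-1)^{1/2}\leq4\eps_je^{8\eps_j^2}$, and then apply the second part with $\theta=e^{-8\eps_j^2}/8$.

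Now apply the first part once more, with the given $k$. Dropping the non-negative term $d(X,Y)$ from \eqref{eq:steer} gives $(A_j+kg_j)\P(X\neq Y)\leq A_j+d(x,y)$, which implies the claim.
\end{proof}

\subsection{Total variation and volume growth}

\begin{prop}\label{prop:regularity}
If $n_0$ is a seed then $L<\infty$, and there exists $1\leq K\preceq L^2\sqrt{n_0}$ such that
\begin{equation}\label{eq:regularity}
\TV_n\leq\frac K{\sqrt n}\qquad\text{and}\qquad\min_z\bE_xd(z,X_n)\leq K\sqrt n
\end{equation}
for all $x\in V$ and $n\geq1$. In particular, $P^n_x$ gives mass at least $3/4$ to some ball of radius $4K\sqrt n$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:regularity}]
Use Proposition~\ref{prop:scales} with $j\geq6$ and $k=4^j$. As $\|\nu-\mu\|_\TV\leq\chi(\nu\mid\mu)/2$, at time $n=64^jn_0$ we obtain
\[
\|P^n_x-P^n_y\|_\TV\leq(e^{1/64}-1)^{1/2}+250\cdot4^{-j}+250\cdot8^{-j}d(x,y)\leq\tfrac14+250\cdot8^{-j}d(x,y).
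\]
The left side is non-increasing in $n$ and at most $1$. Hence there is a universal $C$ such that
\[
\|P^n_x-P^n_y\|_\TV\leq\tfrac14+C\sqrt{n_0/n}\,d(x,y)\qquad\text{for all }n\geq1.
\]
By a rescaling of \eqref{eq:decomp}, if $0\leq f\leq1$ then $P^nf$ is the sum of a $C\sqrt{n_0/n}$-Lipschitz function and a function with values in $[0,1/4]$. Likewise, if $\phi$ is $1$-Lipschitz and $m\leq n$, then $P^m\phi$ is the sum of a $1$-Lipschitz function and a function with values in $[0,\delta_n]$. Applying $P^n$ to these decompositions, and using Kantorovich duality for the second, gives
\[
\TV_{2n}\leq\tfrac14\TV_n+C\sqrt{n_0/n}\,L_n,\qquad L_{2n}\leq L_n+\delta_n\TV_n.
\]
Since $L_n$ is non-decreasing and $\sqrt2/4<1$, the first inequality implies inductively that $\TV_{2^j}\leq C'2^{-j/2}\sqrt{n_0}\,L_{2^j}$ for a universal $C'$. The second then gives
\[
L\leq L_1\prod_{j\geq0}\bigl(1+C'\sqrt{n_0}\,2^{-j/2}\delta_{2^j}\bigr)<\infty.
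\]
Thus $\TV_n\preceq L\sqrt{n_0/n}$. The remaining claims follow from Lemma~\ref{lem:centre} and Markov's inequality.
\end{proof}

\begin{prop}\label{prop:growth}
If $n_0$ is a one-sided seed, then $\log\Gr(r)\preceq(L^4n_0^2+D)\log r$ for all $r\geq2$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Take $K$ from Proposition~\ref{prop:regularity}. Put $H=\lceil10^9K^2n_0\rceil+D$ and $r_j=4K\sqrt{Hn_0}\,8^j$, so that $1\leq r_0\leq H$. Fix $x$ and $j\geq0$, and let $n=64^jHn_0$. Some ball $B$ of radius $r_j=4K\sqrt n$ has $P^n(x,B)\geq3/4$.

For $y\in B(x,r_{j+1})$, Proposition~\ref{prop:scales} with $k=4^jH$ provides a one-sided pair with
\[
\P(X\neq Y)\leq250/H+8000K\sqrt{n_0/H}\leq1/2.
\]
Since $X$ has law $P^n_x$, we get $\P(Y\in B)\geq1/4$. By \eqref{eq:CS}, $P^n(y,B)\geq e^{-H/64}/16$. The ball $B$ does not depend on $y$, so \eqref{eq:stationary} yields
\[
\Gr(r_{j+1})\leq16e^{H/64}\Gr(r_j).
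\]
For $r\geq H$, iteration gives $\log\Gr(r)\preceq H\log D+H\log r\preceq H\log r$. For $2\leq r\leq H$ we have $r/\log r\preceq H/\log H\leq H/\log D$, and the same estimate follows from $\Gr(r)\leq D^{r+2}$.
\end{proof}

\subsection{A dual criterion for seeds}

Define the \textbf{fluctuation} $\Phi_n(u,x)=\bE_x|u(X_n)-P^nu(x)|$. Fix $n$ and write $g=g(n)$. We say that $(u,x,y)$ is \textbf{$n$-tight} if
\[
\ex(u)\leq100g\qquad\text{and}\qquad P^nu(x)-P^nu(y)\geq d(x,y)+99g.
\]

\begin{lemma}\label{lem:dual}
If every $n$-tight triple has $\max\{\Phi_n(u,x),\Phi_n(u,y)\}\geq11g$, then $n$ is a seed. If every $n$-tight triple has $\Phi_n(u,y)\geq11g$, then $n$ is a one-sided seed.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Fix $x,y$. The functions of excess at most $100g$ are exactly the $1$-Lipschitz functions for the metric $d(v,v')+100g\one(v\neq v')$. By Kantorovich duality, we need marginals $(\mu,\nu)$ allowed for an $(n,1/8)$-pair, one-sided in the second case, such that
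\begin{equation}\label{eq:dual}
\mu(u)-\nu(u)\leq d(x,y)+99g
\end{equation}
for all such $u$. The allowed marginals form a compact convex set in a finite-dimensional space, the functions form a convex set, and the left side is bilinear. By the minimax theorem it suffices to find $(\mu,\nu)$ for each $u$ separately.

If $(u,x,y)$ is not tight, take $(P^n_x,P^n_y)$. Otherwise this choice violates \eqref{eq:dual} by at most $g+\delta_n\leq4g/3$, by \eqref{eq:excess}. Let $\xi$ be the sign of $u-P^nu(y)$, and give $\nu$ the density $1+(\xi-P^n\xi(y))/8$ with respect to $P^n_y$. Then $\chi(\nu\mid P^n_y)\leq1/8$ and $\nu(u)=P^nu(y)+\Phi_n(u,y)/8$. This proves \eqref{eq:dual} if $\Phi_n(u,y)\geq11g$. If instead $\Phi_n(u,x)\geq11g$, modify $P^n_x$ in the opposite direction.
\end{proof}

Tightness persists on average at intermediate times. Given an $n$-tight triple and $0\leq s\leq n$, put $u_s=P^{n-s}u$ and $A'=100g+\delta_n$, so that $\ex(u_s)\leq A'$. Let $(X,Y)$ be an optimal coupling of $P^s_x$ and $P^s_y$. Its \textbf{slack}
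\begin{equation}\label{eq:slack}
\sigma=d(X,Y)+A'-u_s(X)+u_s(Y)\qquad\text{satisfies}\qquad\sigma\geq0,\quad\E\sigma\leq g+2\delta_n\leq2g.
\end{equation}
We will use this only to draw conclusions about the two marginals, so the couplings for different $s$ need not be compatible.

\section{Proof of the main theorem for bounded defect}\label{sec:bounded}

The next proposition produces a one-sided seed from a lower bound on transition probabilities. It will be used again for logarithmic defect.

\begin{prop}\label{prop:onesided}
There is a universal $C$ with the following property. Let $n,\ell\geq1$, let $p>0$, and put $\rho=\lceil17g(n)\rceil$. If $P^\ell(v,v')\geq p$ whenever $d(v,v')\leq\rho$, and $n\geq C\ell^2/p$, then $n$ is a one-sided seed.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:onesided}]
Let $(u,x,y)$ be $n$-tight and write $g=g(n)$. For $0\leq s\leq n$ set
\[
U_s=\Bigl\{v:\max_{B(v,\rho)}u_s\geq u_s(v)+g\Bigr\}.
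\]
We claim that $P^s(y,U_s)\geq7/8$. In \eqref{eq:slack}, the event $\sigma\leq16g$ has probability at least $7/8$. On this event, if $d(X,Y)\leq\rho$ then $u_s(X)-u_s(Y)\geq A'-\sigma\geq g$. Otherwise, the vertex $z$ at distance $\rho$ from $Y$ on a geodesic to $X$ satisfies
\[
u_s(z)\geq u_s(X)-d(X,z)-A'=u_s(Y)+\rho-\sigma\geq u_s(Y)+g.
\]
In both cases $Y\in U_s$, as claimed.

Let $m=17\ell^2$ and $N=\lfloor n/m\rfloor$. For a lazy walk $(Y_s)$ from $y$, consider the martingale $M_i=u_{im}(Y_{im})$, $0\leq i\leq N$. Fix $i\geq1$ and $s=im$. By Markov's inequality, with probability at least $1/2$ the vertex $v=Y_{s-m}$ has $P^m(v,U_s)\geq3/4$.

For such a $v$, let $a$ be a median of $u_s$ under $P^m_v$, and let $Z=\{u_s\geq a+g\}$. The $\rho$-neighbourhood of $Z$ contains $U_s\cap\{u_s\geq a\}$, so its $P^m_v$-measure is at least $1/4$. By \eqref{eq:time}, its $P^{m-\ell}_v$-measure is at least $1/8$. Therefore $P^m(v,Z)\geq p/8$. Since also $P^m_v(u_s\leq a)\geq1/2$, step $i$ is $(g/2,p/8)$-active.

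Jensen's inequality and Lemma~\ref{lem:martingale} now give $\Phi_n(u,y)\geq\E|M_N-M_0|\succeq g\sqrt{Np}$. This is at least $11g$ if $C$ is large enough, and Lemma~\ref{lem:dual} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We have $g(n)\leq3\delta+1/100$ for all $n$. Put $\ell=\lceil51\delta+17/100\rceil\leq1+62\delta$. By laziness, $P^\ell(v,v')\geq(2D)^{-\ell}$ whenever $d(v,v')\leq\ell$. Proposition~\ref{prop:onesided} gives a one-sided seed
\[
n_0\preceq\ell^2(2D)^\ell\preceq D^{1+C\delta}
\]
for a universal $C$. Since $L\leq1+\delta$, the result follows from Proposition~\ref{prop:growth}.
\end{proof}

\section{Proof of the main theorem for logarithmic defect}\label{sec:log}

In this section we assume \eqref{eq:hyp} and write $b=D-1$. Constants may depend on $G$.

\subsection{Avoiding a set}

The distance from a set has its greatest possible drift on the $D$-regular tree. The next lemma says that $G$ falls strictly short of this extreme, which is why equality is allowed in \eqref{eq:hyp}. Write $\tau_Z$ for the hitting time of $Z$.

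\begin{lemma}\label{lem:occupation}
There exist $b_0\in(1,b)$ and $C<\infty$ such that
\[
\bE_x\#\{s<\tau_Z:d(X_s,Z)\leq\rho\}\leq Cb_0^\rho\qquad\text{for all }x\in V,\ Z\subseteq V,\ \rho\geq0.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:occupation}]
We may assume $Z\neq\emptyset$. Put $k=d(\cdot,Z)$. At $v\notin Z$, let $e_-\geq1$ and $e_+\leq b$ count the edges along which $k$ decreases and increases. Then
\begin{equation}\label{eq:drift}
\frac{P(b^{-k})(v)}{b^{-k(v)}}=1+\frac{b-1}{2b\deg(v)}(be_--e_+).
\end{equation}
Call $v$ \emph{extremal} if $e_-=1$ and $e_+=b$. The ratio \eqref{eq:drift} is $1$ at extremal vertices and at least $1+1/(4D)$ at all other vertices outside $Z$.

Fix $n$ with $\delta_n<n/3$, and let $r=4n$. We claim that no ball $B(v,r)$ consists of extremal vertices. Such a ball would contain no cycle, since a vertex maximising $k$ on a cycle has two edges along which $k$ does not increase. It would thus be a ball in the $D$-regular tree, and distances within $B(v,2n)$ would be tree distances. Start two walks at distance $n$ from $v$ in different branches. Under any coupling, their expected distance after $n$ steps is $2n+n(b-1)/D\geq2n+n/3$. This contradicts the choice of $n$.

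If $k(v)>r$, the walk from $v$ is therefore at a non-extremal vertex at time $r$ with probability at least $(2D)^{-r}$. Summing the drifts in \eqref{eq:drift} gives $P^{r+1}(b^{-k})(v)\geq(1+2c)b^{-k(v)}$ for some $c=c(D,r)>0$. In these steps $k$ changes by at most $r+1$. Hence, for some $b_0\in(1,b)$ depending only on $D$ and $r$, the function $\psi=b_0^{-k}$ satisfies
\[
P^{r+1}\psi\geq(1+c)\psi\qquad\text{on }\{k>r\}.
\]

Let $N_1$ and $N_2$ be the expected times spent before $\tau_Z$ in $\{k\leq r\}$ and in $\{r<k\leq\rho\}$. From the first set, the walk hits $Z$ within $r$ steps with probability at least $(2D)^{-r}$. At most $r$ times $s$ satisfy $s<\tau_Z\leq s+r$, so $N_1\leq r(2D)^r$. For the walk $\tilde X$ stopped on $Z$, the partial sums of $\E[\psi(\tilde X_{s+r+1})-\psi(\tilde X_s)]$ telescope and are at most $r+1$. Conditioning each term on $\tilde X_s$ gives $cb_0^{-\rho}N_2-N_1\leq r+1$, which proves the lemma.
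\end{proof}

\subsection{Steering both walks}

The constant $2$ enters through the following lemma.

\begin{lemma}\label{lem:local}
For each $C_1<\infty$ the following holds for all sufficiently large $m$. If $\ex(w)\leq A\leq m$ and
\[
P^mw(x)-P^mw(y)\geq\max\bigl\{\tfrac12,\ d(x,y)+A-C_1\log m\bigr\},
\]
then $\max\{\Phi_m(w,x),\Phi_m(w,y)\}\geq1/m$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Suppose that both fluctuations are less than $1/m$. Put $\alpha=P^mw(x)$, $\beta=P^mw(y)$, $t=\lceil m^{1/4}\rceil$ and $q=1-1/t$. Define a Markov kernel and two non-negative functions by
\[
R=\frac1t\sum_{s\geq0}q^sP^{m+s},\qquad f=R\bigl[(\alpha-w)_+\bigr],\qquad h=R\bigl[(w-\beta)_+\bigr].
\]
These functions are finite because $w$ grows at most linearly. They satisfy $Pf\leq f/q$, $Ph\leq h/q$ and $f+h\geq\alpha-\beta\geq1/2$. Moreover $\alpha-f\leq Rw\leq\beta+h$, and $\ex(Rw)\leq A+O(\log m)$ by \eqref{eq:excess}. Thus there is $C_2=C_2(G,C_1)$ such that
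\begin{equation}\label{eq:Xi}
\Xi(v,v'):=d(v,v')+f(v)+h(v')-d(x,y)+C_2\log m\geq0\qquad\text{for all }v,v'.
\end{equation}
We will construct a pair that violates this inequality.

\smallskip
\emph{The starting pair.} We first show that $f(x),h(y)\leq10/m$. If $s\leq m^{1/3}$ and $k\leq m/2+m^{2/3}$, the ratio of the coefficients of $Q^k$ in $P^{m+s}$ and $P^m$ is
\[
\prod_{i=1}^s\frac{m+i}{2(m+i-k)}\leq(1-2m^{-1/3})^{-m^{1/3}}\leq8
\]
for large $m$. These terms contribute at most $8\Phi_m(w,x)$ to $f(x)$. For the others, use $Q^k[(\alpha-w)_+](x)\leq k+2m$. The geometric tail in $s$ and Hoeffding's bound for the binomial tail in $k$ show that they contribute $o(1/m)$. The argument for $h(y)$ is the same.

\smallskip
\emph{Improving a pair.} Take $b_0$ from Lemma~\ref{lem:occupation} and fix $b_1\in(b_0,b)$. Set $\rho=\lfloor\log_{b_1}t\rfloor$ and $\Lambda=(\log m)^2$. By \eqref{eq:hyp}, there is $c>0$ such that $2\rho-\delta_t-1\geq c\log m$ for large $m$. Suppose that
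\[
d(x',y')\leq d(x,y),\qquad f(x'),h(y')\leq\eta,\qquad0<\eta<1/(4\Lambda).
\]
We claim that there are $x'',y''$ with
\begin{equation}\label{eq:improve}
d(x'',y'')\leq d(x',y')-c\log m,\qquad f(x''),h(y'')\leq\Lambda\eta.
\end{equation}

The sets $Z=\{f>\Lambda\eta\}$ and $Z'=\{h>\Lambda\eta\}$ cover $V$. Since $q^sf(X_s)$ is a supermartingale and $q^{-t}\leq4$, we have $\bP_{x'}(\tau_Z\leq t)\leq4/\Lambda$. Lemma~\ref{lem:occupation} gives
\[
\frac1t\sum_{s<t}\bP_{x'}\bigl(d(X_s,Z)\leq\rho\bigr)\leq\frac4\Lambda+\frac{Cb_0^\rho}t\leq\frac5\Lambda,
\]
and likewise for $y'$ and $Z'$. So for some $s<t$, an optimal coupling $(X,Y)$ of $P^s_{x'}$ and $P^s_{y'}$ gives probability at least $1-10/\Lambda$ to the event
\[
\mathcal G=\{d(X,Z)>\rho,\ d(Y,Z')>\rho\}.
\]
We also have
\[
\E\,\Xi(X,Y)\leq d(x',y')+\delta_t+8\eta-d(x,y)+C_2\log m=O(\log m).
\]
As $\Xi\geq0$, conditioning on $\mathcal G$ increases this expectation by at most $O(\Lambda^{-1}\log m)=o(1)$. Some outcome in $\mathcal G$ therefore has $d(X,Y)\leq d(x',y')+\delta_t+1$. For this outcome $B(X,\rho)$ and $B(Y,\rho)$ are disjoint, since $Z\cup Z'=V$. Move each of $X$ and $Y$ by $\rho$ steps towards the other along a geodesic. The resulting vertices $x''\notin Z$ and $y''\notin Z'$ satisfy \eqref{eq:improve}.

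\smallskip
Starting from $(x,y)$ and $\eta=10/m$, apply \eqref{eq:improve} a total of $J=\lceil(C_2+1)/c\rceil$ times. This is permitted for large $m$ because $\Lambda^{J+1}/m\to0$. The final pair has $\Xi\leq-\log m+o(1)$, contradicting \eqref{eq:Xi}.
\end{proof}

\begin{prop}\label{prop:seed}
There exists a seed. Consequently \eqref{eq:regularity} holds for some $K<\infty$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:seed}]
Let $m$ be large, $N=m^5$, and $n=Nm$, so that $g=g(n)=O(\log m)$. Let $(u,x,y)$ be $n$-tight. Consider the martingales $u_{im}(X_{im})$ and $u_{im}(Y_{im})$, $0\leq i\leq N$, for walks from $x$ and $y$.

Fix $1\leq i\leq N$. At time $s=(i-1)m$, the coupling $(X,Y)$ of \eqref{eq:slack} has slack at most $4g$ with probability at least $1/2$. On this event Lemma~\ref{lem:local} applies to $(X,Y)$, with $w=u_{im}$ and $A=A'$, since $A'-4g\geq96g>1/2$. Hence $\Phi_m(w,v)\geq1/m$ for $v=X$ or $v=Y$. On $B(v,m)$ we have $|w-P^mw(v)|\leq3m$, so
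\[
P^m_v\Bigl(|w-P^mw(v)|\geq\frac1{2m}\Bigr)\geq\frac1{6m^2}.
\]
The probabilities that step $i$ is $(\frac1{2m},\frac1{6m^2})$-active for the two martingales thus add up to at least $1/2$. One of them has at least $N/4$ active steps in expectation. By Lemma~\ref{lem:martingale},
\[
\max\{\Phi_n(u,x),\Phi_n(u,y)\}\succeq m^{-2}\sqrt N=\sqrt m.
\]
This exceeds $11g$ for large $m$, so $n$ is a seed by Lemma~\ref{lem:dual}.
\end{proof}

\subsection{From subexponential to polynomial growth}

\begin{prop}\label{prop:subexp}
We have $\log\Gr(r)=o(r)$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:subexp}]
We first check that the walk has zero speed, uniformly in its starting point. Choose $z$ with $\bE_xd(z,X_T)\leq K\sqrt T$. Some $z'\in B(z,4K\sqrt T)$ has $P^T(x,z')\geq e^{-O(\sqrt T)}$, and \eqref{eq:VC} gives $d(x,z')=O(T^{3/4})$. Therefore $\sup_x\bE_xd(x,X_T)=O(T^{3/4})$.

Let $r$ be a large integer and $n=\lceil4K^2r^2\rceil$, so that $\delta_n+1\leq r/32$. Choose $T$ with $\sup_x\bE_xd(x,X_T)\leq T/(2n)$. For a vertex $o$, define
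\[
\phi=\frac2T\sum_{i<T}P^id_o,\qquad u(x)=\min_v\bigl[\phi(v)+d(v,x)\bigr].
\]
Then $|\phi-2d_o|\leq2T$. Also $P\phi-\phi=\frac2T(P^Td_o-d_o)\leq1/n$, so $P^n\phi\leq\phi+1$. The function $u$ is $1$-Lipschitz, with $0\leq u\leq\phi$ and $u\leq d_o+2T$.

If $v$ attains the minimum for $x$, then $u(v)=\phi(v)$, and $u$ increases at unit speed along any geodesic from $v$ to $x$. From $2d_o(v)-2T\leq u(v)\leq d_o(v)+2T$ we get $d_o(v)\leq4T$ and $u(v)\leq6T$. In particular $u\geq d_o-4T$. Furthermore,
\begin{equation}\label{eq:super}
P^nu(x)\leq P^nu(v)+d(v,x)+\delta_n\leq\phi(v)+1+d(v,x)+\delta_n\leq u(x)+r/32.
\end{equation}

Suppose that $u(x)\geq6T+r$. There is then $y$ with $d(x,y)=r$ and $u(y)=u(x)-r$. By \eqref{eq:regularity}, $\|P^n_x-P^n_y\|_\TV\leq1/2$. Hence
\[
P^n_x\bigl(u\leq u(x)-r/2\bigr)\geq1/4\qquad\text{or}\qquad P^n_y\bigl(u\geq u(y)+r/2\bigr)\geq1/4.
\]
In the second case, \eqref{eq:super} at $y$ gives $\bE_y(u(y)-u(X_n))_+\geq3r/32$. This random variable is at most $n$, so
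\[
P^n_y\bigl(u\leq u(x)-17r/16\bigr)\geq\frac r{32n}\geq\frac1n.
\]
Let $F(a)=\pi(\{u\leq a\})$ and $F_0=\Gr(10T+r)$. Applying \eqref{eq:stationary} to the vertices $x$ in the first case, and to the vertices $y$ in the second, yields
\begin{equation}\label{eq:recursion}
F(a)\leq F_0+4F(a-r/2)+n\Gr(r)F(a-17r/16).
\end{equation}

Suppose that $\gamma_0=\limsup_rr^{-1}\log\Gr(r)$ is positive, and let $\gamma=0.99\gamma_0$. Since $17\gamma/16>\gamma_0$, we may take $r$ so large that
\[
4e^{-\gamma r/2}+n\Gr(r)e^{-17\gamma r/16}\leq1/2.
\]
As $F(a)=0$ for $a<0$, induction in \eqref{eq:recursion} gives $F(a)\leq2F_0e^{\gamma a}$. Thus $\pi(B(o,a))\leq2F_0e^{\gamma(a+2T)}$, with $F_0$ and $T$ independent of $o$. This gives $\gamma_0\leq\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d(v,v')\leq\rho$ and $s=\lceil16K^2\rho^2\rceil$. By \eqref{eq:regularity}, $\|P^s_v-P^s_{v'}\|_\TV\leq1/4$, and some ball $B$ of radius $4K\sqrt s$ has $P^s(v,B)\geq3/4$. Therefore
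\[
\sum_{z\in B}\min\{P^s(v,z),P^s(v',z)\}\geq1/2.
\]
Take the vertex $z$ with the largest summand. By reversibility and Proposition~\ref{prop:subexp},
\[
P^{2s}(v,v')\geq P^s(v,z)P^s(z,v')\geq\frac1{4D\Gr(4K\sqrt s)^2}=e^{-o(\rho)}\qquad\text{as }\rho\to\infty.
\]
Now $\lceil17g(n)\rceil=O(\log n)$, so the transition estimate in Proposition~\ref{prop:onesided} holds with $\ell^2/p=n^{o(1)}$. Every sufficiently large $n$ is thus a one-sided seed. Since $L<\infty$ by Proposition~\ref{prop:regularity}, the theorem follows from Proposition~\ref{prop:growth}.
\end{proof}

\subsection{Consequences for groups}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
We use two theorems of \cite[Section 1.2]{BB}, both valid for any finite symmetric generating set. If $\Gamma$ is virtually abelian, then $|\kappa_n(x,y)|\leq C/d(x,y)$ for all $n$ and $x\neq y$, so $\delta_n$ is bounded. If $\Gamma$ is virtually nilpotent but not virtually abelian, then there are elements $y_n$ such that $d(e,y_n)/n$ has a positive finite limit and $\limsup_n\kappa_{n^2}(e,y_n)<0$. In that case $\delta_{n^2}\geq cn$ for some $c>0$ and all large $n$.

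If \eqref{eq:hyp} holds, then $\Gamma$ has polynomial growth by Theorem~\ref{thm:main}, and so is virtually nilpotent \cite{Gromov}. The second case is incompatible with \eqref{eq:hyp}, which leaves the first.
\end{proof}

\section{Proof of sharpness}

\subsection{A tree of exponential growth}

We modify the canopy tree \cite{AW} so that, for every time scale, the walk soon falls into a finite subtree just deep enough to hold it for that long.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, part 1]
Let $b=D-1$ and let $M\geq8$ be a large integer. For $j\geq1$, let $q_j$ be the power of two in $[Mj^2,2Mj^2)$. Then $q_j$ divides $q_{j+1}$ and $\sum_j1/q_j\leq2/M<1/2$. We can therefore choose, one after another, pairwise disjoint residue classes $a_j+q_j\Z$ of even integers. Choose $r_j\in[Mj^3,Mj^3+q_j)$ with $r_j+1\equiv a_j\pmod{q_j}$. The $r_j$ are strictly increasing, $r_{j+1}/r_j\to1$, and $q_j=o(r_j)$. Put
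\[
I_j=\{m>r_j:m\equiv r_j+1\ (\mathrm{mod}\ q_j)\}.
\]

Define a finite labelled tree $\T_m$, with root label $m$, by the following rule. A vertex of label $0$ is a leaf. A vertex of label $k\geq1$ has $b$ children of label $k-1$, except that if $k\in I_j$ then one of them, the \emph{special} child, has label $r_j$ instead. Identify $\T_{m-1}$ with the subtree below a non-special child of the root of $\T_m$, and let $G=\bigcup_m\T_m$. This is a tree with degrees at most $D$.

The \emph{core} of $\T_m$ consists of the vertices reached from its root without stepping to a special child. It is spherically symmetric. Let $N_k$ be the number of its vertices at depth $k$. Since the sets $I_j$ contain only even numbers, $N_k\geq2^{\lfloor k/2\rfloor}$. At most $2m/M+m^{1/3}$ of the labels $1,\ldots,m$ lie in $\bigcup_jI_j$, so
\[
N_m\geq b^{(1-3/M)m}\qquad\text{for large }m.
\]
As $\T_m$ has diameter at most $2m$, the tree $G$ has exponential growth.

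Given a large $n$, take the least $j$ with $b^{(1-3/M)r_j}\geq2n$, and write $r=r_j$ and $q=q_j$. Let $U$ be the subtree of vertices with label greater than $r$. The nearest-point projection $\Pi$ onto $U$ is $1$-Lipschitz and moves each vertex by at most $r+1$. Call a vertex a \emph{gate} if its label is in $I_j$. From a parent to a child within $U$, the label decreases by one modulo $q$. This includes special children, whose labels are then $r_i$ with $i>j$, because $q$ divides $q_i$. A simple path is the union of at most two monotone paths, so every simple path in $U$ with $2q$ vertices contains a gate.

From a gate, the walk steps to the special child with probability $1/(2D)$. This child is the root of a copy of $\T_r$. The effective resistance between the gate and the bottom level of the core of that copy is $\sum_{k=0}^r1/N_k\in[1,4]$. So the walk from the child reaches this level before the gate with probability at least $1/4$. By symmetry and reversibility, each excursion from the level reaches the gate with probability at most $1/N_r\leq1/(2n)$.

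Each visit to a gate is thus followed by $n$ steps outside $U$ with conditional probability at least $1/(16D)$. The expected number of visits to gates by time $n$ is therefore at most $16D$. If $\Pi X_0\neq\Pi X_s$, the walk has visited the whole path between these vertices, and hence
\[
\bE_xd(\Pi x,\Pi X_s)\leq2q(16D+1)\qquad\text{for all }x\in V\text{ and }s\leq n.
\]
Under any coupling of walks from $x$ and $y$, it follows that
\[
\E\,d(X_s,Y_s)\leq d(x,y)+2(r+1)+4q(16D+1).
\]
Since $q=o(r)$ and $r=(1+o(1))(1-3/M)^{-1}\log_bn$, we obtain $\limsup_n\delta_n/\log_bn\leq2/(1-3/M)$. This is at most $2+\eps$ for large $M$.
\end{proof}

\subsection{Large dimension with bounded defect}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, part 2]
Let $k=D-2\geq3$. By Friedman's theorem \cite{Friedman}, for every large even $N$ there is a $k$-regular graph $F$ on $N$ vertices whose adjacency eigenvalues, apart from the top one, have modulus at most $2\sqrt{k-1}+1/10$. This is at most $k^{1-c}$ for a universal $c>0$. Hence there is $j\preceq\log_DN$ such that, after $j$ or more steps, all transition probabilities of simple random walk on $F$ are within $1/(10N)$ of $1/N$. In particular $F$ has diameter at most $j$.

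Let $G$ be the lamplighter graph with vertices $(\omega,v)\in\Z^F\times F$, in which an edge either moves the marker $v$ along an edge of $F$ or changes $\omega(v)$ by $\pm1$. It is $D$-regular. The group $\Z^N$ acts freely on it with finitely many orbits, so it has polynomial growth of degree $N$.

Each lazy step moves the marker with probability $k/(2D)\geq3/10$. For some $t\preceq j$, the law of the marker after $t$ steps is therefore within $1/4$ of uniform in total variation. Couple two walks in rounds of length $t$, so that in each round the markers end up together with probability at least $1/2$. The time $\tau$ at which this first succeeds has $\E\tau\leq2t$. Up to time $\tau$ the distance increases by at most $2\tau$.

After time $\tau$, let the walks make identical moves, so that the difference of their lamp configurations stays fixed. The distance between $(\omega,v)$ and $(\omega',v)$ depends only on $\omega-\omega'$ and $v$, and varies by at most $2j$ as $v$ varies. Thus $\sup_n\delta_n\leq4t+2j\leq C\log_DN$ for a universal $C$. Taking $\delta=C\log_DN$ gives $N=D^{\delta/C}$.
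\end{proof}

\begin{thebibliography}{99}\footnotesize

\bibitem{AW} M.~Aizenman and S.~Warzel. The canopy graph and level statistics for random operators on trees. \emph{Math. Phys. Anal. Geom.}, 9:291--333, 2006.

\bibitem{ATW} M.~Arnaudon, A.~Thalmaier, and F.-Y.~Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. \emph{Bull. Sci. Math.}, 130:223--233, 2006.

\bibitem{BCH} S.~Bai, H.~Cheng, and B.~Hua. Bounded-degree graphs with nonnegative Ollivier--Ricci curvature have polynomial volume growth. arXiv:2612.08697, 2026.

\bibitem{BB} C.~Brena and E.~Bru\`e. Ollivier--Ricci curvature on groups of polynomial growth. arXiv:2608.14232, 2026.

\bibitem{BHM} C.~Brena, T.~Hutchcroft, and F.~M\"unch. Transitive graphs of non-negative Ollivier--Ricci curvature have polynomial growth. arXiv:2512.03968v2, 2026.

\bibitem{Burkholder} D.~L.~Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.}, 1:19--42, 1973.

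\bibitem{DLZ} Y.~Ding, S.~Liu, and C.~Zhou. A short proof of polynomial growth under nonnegative Ollivier--Ricci curvature. arXiv:2612.15157, 2026.

\bibitem{Friedman} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.}, 195(910), 2008.

\bibitem{Gromov} M.~Gromov. Groups of polynomial growth and expanding maps. \emph{Publ. Math. IH\'ES}, 53:53--78, 1981.

\bibitem{HM} M.~Hehl and F.~M\"unch. Betti number estimates for non-negatively curved graphs. arXiv:2503.11222, 2025.

\bibitem{JMR} J.~Jost, F.~M\"unch, and C.~Rose. Liouville property and non-negative Ollivier curvature on graphs. arXiv:1903.10796, 2019.

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Munch} F.~M\"unch. Ollivier curvature, isoperimetry, concentration, and log-Sobolev inequality. arXiv:2309.06493, 2023.

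\bibitem{O09} Y.~Ollivier. Ricci curvature of Markov chains on metric spaces. \emph{J. Funct. Anal.}, 256:810--864, 2009.

\bibitem{O10} Y.~Ollivier. A survey of Ricci curvature for metric spaces and Markov chains. In \emph{Probabilistic Approach to Geometry}, Adv. Stud. Pure Math. 57, pages 343--381, 2010.

\bibitem{Salez} J.~Salez. Sparse expanders have negative curvature. \emph{Geom. Funct. Anal.}, 32:1486--1513, 2022.

\bibitem{Zhao} S.~Zhao. Sharp growth exponents for graphs with nonnegative Lin--Lu--Yau curvature. arXiv:2612.33406, 2026.

\bibitem{Zhou} C.~Zhou. Pointwise subexponential growth and near-diffusive displacement on bounded-degree graphs with non-negative Ollivier--Ricci curvature. arXiv:2607.27162, 2026.

\end{thebibliography}

\end{document}
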